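\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,hyperref}

\newcommand{\alg}{\mathbf}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\bs}{\backslash}
\newcommand{\rs}{\mathbin{\bs^{\!\ast}}}
\newcommand{\ls}{\mathbin{{}_{\ast}\!\bs}}
\newcommand{\rsm}{\mathbin{{}^{\ast}\!/}}
\newcommand{\lsm}{\mathbin{/_{\!\ast}}}
\newcommand{\algB}{\alg{B}}
\newcommand{\algM}{\alg{M}}
\newcommand{\algN}{\alg{N}}
\newcommand{\algP}{\alg{P}}
\newcommand{\algS}{\alg{S}}
\newcommand{\SM}{{\algS \bowtie \algM}}
\newcommand{\SMz}{{\algS \bowtie_{0} \algM}}
\newcommand{\iS}{\iota_{\scriptscriptstyle\algS}}
\newcommand{\iM}{\iota_{\scriptscriptstyle\algM}}

\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{\newline}
  {\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{named}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
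\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\title{A short proof of the Nagata adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of P\v{r}enosil and Tsinakis that the (restricted) Nagata product of cyclic pointed residuated bimodules is right adjoint to the structural bimodule functor. The proof rests on one lemma about multiplication by open pairs. This lemma recovers a bimodule from its product, after which the equations defining Nagata posemigroups need no separate verification, and it shows that half of each residual is preserved automatically. The unrestricted and lattice-ordered variants are covered by the same argument. Their original axiomatizations require small adjustments, as we show by finite examples.
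\end{abstract}

\maketitle

\section{Introduction}

A ring and a bimodule over it can be merged into a single ring, Nagata's \emph{idealization}~\cite{nagata}, by multiplying pairs according to the rule
\begin{align*}
  \pair{a}{x} \cdot \pair{b}{y} := \pair{ab}{x \ast b + a \ast y}.
\end{align*}
Tsinakis \& Wille~\cite{tw} read the sum as a semilattice join. For a residuated lattice acting on its order dual by division, the rule then produces the twist product. Busaniche, Galatos \& Marcos~\cite{bgm} cut twist products down to unital subalgebras and obtained an adjunction with a class of involutive residuated lattices carrying a conucleus.

P\v{r}enosil \& Tsinakis~\cite{pt} extended this picture to a partially ordered semigroup $\algS$ acting on a pointed join semilattice $\algM$. Their \emph{Nagata product} $\SM$, and its \emph{restricted} part $\SMz$, carry two idempotent maps $\sigma$ and $\gamma$. The images of these maps consist of the \emph{open} pairs $\iS(a)$ and the \emph{closed} pairs $\iM(x)$, and together they form a copy of the original bimodule, called the \emph{structural bimodule}. The main result of~\cite{pt} comes in two versions.

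\begin{theoremA}[see Theorem~\ref{thm: main}]
Between (restricted) Nagata posemigroups and cyclic pointed residuated bimodules there is an adjunction whose left adjoint is the structural bimodule and whose right adjoint is the (restricted) Nagata product. It has the embedding $m \mapsto \pair{\sigma m}{\gamma m}$ as its unit and $\pair{\iS}{\iM}^{-1}$ as its counit.
\end{theoremA}

\begin{theoremB}[see Theorem~\ref{thm: lattices}]
The same holds for (restricted) Nagata lattices and cyclic pointed residuated $\ell$-bimodules over residuated lattices.
\end{theoremB}

The proof in~\cite[Sections~4--6]{pt} proceeds one operation at a time. It studies $\sigma$, $\gamma$, $\iS$, and $\iM$ in turn, computes that the restricted product is closed under residuals, recovers the actions, verifies the defining equations in the product, computes both components of each operation under the unit, and checks the triangle identities. The question behind the present note is:
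\begin{align*}
  \text{How much of the Nagata product does one actually have to compute?}
\end{align*}

It suffices to know how to multiply by an open pair (Lemma~\ref{lem: open}). The first half of that lemma recovers the bimodule. We do this \emph{before} looking at the axioms. The maps $\sigma$ and $\gamma$ then become the two projections, and the axioms become the definition of the product. The second half says that the first component of a residual is detected by open pairs. Consequently residuals stay inside the restricted product, and an embedding whose image contains the open pairs preserves a residual as soon as it preserves its second component. In particular, two of the ten equations in~\cite[Definition~6.7]{pt} are never needed. The adjunction itself is read off as a universal property.

For restricted Nagata posemigroups, the case featured in Theorem~A of~\cite{pt}, we prove exactly the statement of~\cite[Theorem~6.9]{pt}. The other three variants fail with the axioms as printed there. In the two unrestricted variants the product itself violates an axiom, so we weaken the axioms, which enlarges the class of algebras covered. For restricted Nagata lattices we add two equations which the original proof invokes and without which the unit is not a lattice embedding. The counterexamples are in Section~\ref{sec: examples}.

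All proofs below are self-contained. The constructions are those of~\cite{tw,pt}, as are the formulas for residuals, and the remark that the axioms are designed to make the unit a homomorphism is made in~\cite{pt}. Transferring an action to the closed elements of a structural closure operator is a technique of Galatos \& Tsinakis~\cite{gt}. That a product representation given by terms yields its categorical form for free is a principle developed by Cabrer \& Priestley~\cite{cp}. We do not treat the expansions by bilattice operations or by strong negation.

\section{Bimodules over posemigroups}

A \emph{posemigroup} is a poset with an associative multiplication which is isotone in both arguments. The \emph{residual} $m \bs n$, if it exists, is the largest $k$ with $mk \leq n$, and $n / m$ is the largest $k$ with $km \leq n$. A lattice-ordered posemigroup with all residuals is a \emph{residuated $\ell$-semigroup}, and it is a \emph{residuated lattice} if it has a multiplicative unit. Lattice operations bind less tightly than all others. Following~\cite{tw}, we write $a, b, c$ for scalars and $x, y, z$ for elements of a module.

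\begin{definition}[Cyclic pointed residuated bimodules]
A \emph{bimodule} $\algB = \langle \algS, \algM, 0 \rangle$, for short, consists of a posemigroup $\algS$, a join semilattice $\algM$, an element $0 \in \algM$, and isotone left and right actions of $\algS$ on $\algM$ with
\begin{gather*}
  (ab) \ast x = a \ast (b \ast x), \qquad x \ast (ab) = (x \ast a) \ast b, \\
  (a \ast x) \ast b = a \ast (x \ast b), \qquad a \ast 0 = 0 \ast a,
\end{gather*}
together with four operations such that
\begin{gather*}
  x \leq a \ls z \iff a \ast x \leq z \iff a \leq z \rsm x, \\
  x \leq z \lsm a \iff x \ast a \leq z \iff a \leq x \rs z.
\end{gather*}
A \emph{homomorphism} is a pair of isotone maps preserving all of these operations.
\end{definition}

Being residuated, the actions preserve joins. Every notion in this note is invariant under reversing products and actions and swapping left and right residuals, so we agree that:
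\begin{align*}
  \textbf{Each axiom and each claim includes its mirror image.}
\end{align*}
Let $a^{\flat} := a \ast 0 = 0 \ast a$ and $x^{\sharp} := 0 \rs x = x \rsm 0$. Then
\begin{equation} \label{eq: flat}
  a^{\flat} \leq x \iff a \leq x^{\sharp}, \qquad\qquad a \ast b^{\flat} = (ab)^{\flat} = a^{\flat} \ast b.
\end{equation}

\section{The Nagata product}

\begin{definition}[The (restricted) Nagata product]
The \emph{Nagata product} $\SM$ of a bimodule is the product poset $S \times M$ with
\begin{align*}
  \pair{a}{x} \cdot \pair{b}{y} & := \pair{ab}{x \ast b \vee a \ast y}, &
  \sigma \pair{a}{x} & := \iS(a) := \pair{a}{a^{\flat}}, \\
  0 & := \iM(0), &
  \gamma \pair{a}{x} & := \iM(x) := \pair{x^{\sharp}}{x}.
\end{align*}
The pairs $\iS(a)$ are \emph{open} and the pairs $\iM(x)$ are \emph{closed}. A pair $\pair{a}{x}$ is \emph{restricted} if $a^{\flat} \leq x$. The restricted pairs form the \emph{restricted Nagata product} $\SMz$.
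\end{definition}

Multiplication is isotone, and both bracketings of $\pair{a}{x} \pair{b}{y} \pair{c}{z}$ evaluate to $\pair{abc}{x \ast bc \vee a \ast y \ast c \vee ab \ast z}$. By~\eqref{eq: flat}, restricted pairs are closed under multiplication, and $m$ is restricted if and only if $\sigma m \leq m$, if and only if $m \leq \gamma m$. In particular, open and closed pairs are restricted.

\begin{lemma} \label{lem: open}
Let $m = \pair{a}{x}$, $k = \pair{b}{y}$, and $n = \pair{c}{z}$.
\begin{enumerate}[(i)]
\item If $k$ is restricted, then $\iS(a) \cdot k = \pair{ab}{a \ast y}$.
\item If $n$ is restricted, then $mk \leq n$ if and only if $m \cdot \iS(b) \leq n$ and $y \leq a \ls z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) holds because $a^{\flat} \ast b = a \ast b^{\flat} \leq a \ast y$. For (ii), by definition
\begin{equation} \label{eq: split}
  mk \leq n \iff ab \leq c \text{ and } x \ast b \leq z \text{ and } y \leq a \ls z.
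\end{equation}
For $y = b^{\flat}$ the first condition implies the third, since $a \ast b^{\flat} = (ab)^{\flat} \leq c^{\flat} \leq z$. The first two conditions therefore say that $m \cdot \iS(b) \leq n$.
\end{proof}

If $n = \iM(z)$, then $ab \leq z^{\sharp}$ means $a^{\flat} \ast b \leq z$, so~\eqref{eq: split} exhibits the residual
\begin{equation} \label{eq: res}
  \pair{a}{x} \bs \iM(z) = \pair{(a^{\flat} \vee x) \rs z}{a \ls z}.
\end{equation}

\begin{fact} \label{fact: res}
Let $m = \pair{a}{x}$ and $n = \pair{c}{z}$, where $n$ is restricted.
\begin{enumerate}[(i)]
\item If $m \bs n$ exists in $\SM$, then it is restricted.
\item Let $\algN$ be a subposemigroup of $\SM$ containing $m$, $n$, and all open pairs. If $r = m \bs n$ in $\algN$ and the second component of $r$ is $a \ls z$, then $r = m \bs n$ in $\SM$.
\end{enumerate}
\end{fact}

\begin{proof}
Both claims follow from Lemma~\ref{lem: open}(ii). If $r = m \bs n$ in $\SM$, then $m \cdot \sigma r \leq n$, so $\sigma r \leq r$. In the situation of (ii), $m \cdot \pair{b}{y} \leq n$ gives $\iS(b) \leq r$ and $y \leq a \ls z$, so $\pair{b}{y} \leq r$.
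\end{proof}

\section{Recovering the bimodule}

\begin{definition}[Posemigroups with operators]
A \emph{posemigroup with operators} is a posemigroup $\algN$ with idempotent isotone maps $\sigma, \gamma$ and a constant $0$, subject to the following conditions. The set $\algN_{\sigma} := \sigma[N]$ of \emph{open} elements is a subsemigroup. The poset $\algN_{\gamma} := \gamma[N]$ of \emph{closed} elements contains $0$ and has binary joins, written $\sqcup$. The residual $m \bs z$ exists whenever $z$ is closed. We call $\algN$ \emph{restricted} if $\sigma m \leq m \leq \gamma m$ for all $m$. A \emph{homomorphism} is an isotone map preserving multiplication, $\sigma$, $\gamma$, $0$, $\gamma m \sqcup \gamma n$, and $m \bs \gamma n$.
\end{definition}

In such a structure $a, b, c$ denote open elements, $x, y, z$ closed elements, and $m, n$ arbitrary ones. Let $F\algN$ be the two-sorted structure $\langle \algN_{\sigma}, \algN_{\gamma}, 0 \rangle$ with
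\begin{align*}
  a \ast x & := \gamma(ax), & x \rs z & := \sigma(x \bs z), & a \ls z & := \gamma(a \bs z).
\end{align*}
These operations are given by terms, so each homomorphism $h$ restricts to a homomorphism $Fh$ of two-sorted structures.

\begin{proposition}[Recovering a bimodule from its product] \label{prop: recover}
Let $\algP$ be the (restricted) Nagata product of a bimodule $\algB$. Then $\algP$ is a (restricted) posemigroup with operators, and $\pair{\iS}{\iM} \colon \algB \to F\algP$ is an isomorphism. Moreover, $\iS(a) \bs \iM(z)$ is always closed.
\end{proposition}

\begin{proof}
The maps $\iS$ and $\iM$ are order isomorphisms onto the open and the closed pairs, and $\iM$ preserves $0$. By Lemma~\ref{lem: open}(i), $\iS(a) \cdot \iS(b) = \iS(ab)$ and $\gamma(\iS(a) \cdot \iM(x)) = \iM(a \ast x)$. The required residuals exist in $\algP$ by~\eqref{eq: res} and Fact~\ref{fact: res}(i). Formula~\eqref{eq: res} also gives
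\begin{align*}
  \sigma(\iM(x) \bs \iM(z)) & = \iS(x \rs z), & \iS(a) \bs \iM(z) & = \pair{a^{\flat} \rs z}{a \ls z} = \iM(a \ls z).
\end{align*}
Here the first equality uses $(x^{\sharp})^{\flat} \leq x$, and the last holds because $a^{\flat} \ast b \leq z$ is equivalent to $b^{\flat} \leq a \ls z$ by~\eqref{eq: flat}.
\end{proof}

From now on we identify $F\algP$ with $\algB$. Under this identification:
\begin{align*}
  \textbf{The maps $\sigma$ and $\gamma$ on a Nagata product are its two projections.}
\end{align*}

\section{The structural bimodule}

\begin{definition}[Nagata posemigroups] \label{def: nagata}
A \emph{(restricted) Nagata posemigroup} is a (restricted) posemigroup with operators which satisfies
\begin{gather}
  a \cdot \gamma m \leq \gamma(am), \tag{N1} \\
  \sigma(mn) = \sigma m \cdot \sigma n, \qquad \gamma(mn) = \gamma m \ast \sigma n \sqcup \sigma m \ast \gamma n, \tag{N2} \\
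  \gamma a = a \ast 0, \qquad \sigma x = 0 \rs x, \tag{N3} \\
  \gamma(m \bs z) = \sigma m \bs z, \tag{N4} \\
  \sigma m \leq \sigma n \text{ and } \gamma m \leq \gamma n \implies m \leq n. \tag{N5}
\end{gather}
\end{definition}

Condition (N1) says that $\gamma$ is a $\sigma$-structural $\sigma$-closure operator in the sense of~\cite{pt}. The above is thus~\cite[Definition~6.7]{pt} with the single omission of
\begin{equation}
  \sigma(m \bs z) = \sigma(\gamma m \bs z) \tag{N6}
\end{equation}
and its mirror image. We return to (N6) at the end of the section.

\begin{fact} \label{fact: sound}
Each (restricted) Nagata product is a (restricted) Nagata posemigroup.
\end{fact}

\begin{proof}
With $\sigma$ and $\gamma$ read as projections, (N2) is the definition of multiplication, (N3) is the definition of $\iS$ and $\iM$, and (N5) is the definition of the order. By~\eqref{eq: res}, $\gamma(m \bs z) = \gamma(\sigma m \bs z)$, and $\sigma m \bs z$ is closed by Proposition~\ref{prop: recover}, so (N4) holds. Finally, $a \cdot \gamma m$ is a product of restricted pairs, so it lies below $\gamma(a \cdot \gamma m) = a \ast \gamma m$, which lies below $\gamma(am)$ by (N2).
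\end{proof}

\begin{proposition}[The structural bimodule] \label{prop: structural}
If $\algN$ is a Nagata posemigroup, then $F\algN$ is a bimodule.
\end{proposition}

\begin{proof}
The actions are isotone. By (N1), $ax \leq a \ast x$, and by (N4), $a \bs z$ is closed and hence equal to $a \ls z$. Therefore
\begin{equation} \label{eq: test}
  a \ast x \leq z \iff ax \leq z \iff x \leq a \bs z = a \ls z.
\end{equation}
If $x \ast a \leq z$, then $a \leq x \bs z$, and applying $\sigma$ gives $a \leq x \rs z$. The converse holds because $x \ast \sigma(x \bs z) \leq \gamma(x \cdot (x \bs z)) \leq z$ by (N2). Since $a \bs z$ is closed, \eqref{eq: test} and its mirror image yield
\begin{gather*}
  a \ast (b \ast x) \leq z \iff b \ast x \leq a \bs z \iff abx \leq z \iff (ab) \ast x \leq z, \\
  a \ast (x \ast b) \leq z \iff x \ast b \leq a \bs z \iff axb \leq z \iff (a \ast x) \ast b \leq z,
\end{gather*}
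where the very last step is the mirror image of the two before it. This proves the action laws. By (N3), $a \ast 0 = \gamma a = 0 \ast a$.
\end{proof}

Let $G$ denote the (restricted) Nagata product, with $G\pair{f}{g} := f \times g$ on homomorphisms. This is a functor because the operations of the product, including~\eqref{eq: res}, and the condition $a^{\flat} \leq x$ are given by bimodule terms.

\begin{theorem}[The Nagata adjunction for posemigroups] \label{thm: main}
The functor $G$ from bimodules to (restricted) Nagata posemigroups has $F$ as a left adjoint. The unit is the embedding $\eta(m) := \pair{\sigma m}{\gamma m}$ and the counit is $\pair{\iS}{\iM}^{-1}$.
\end{theorem}

\begin{proof}
By (N2) and (N5), $\eta$ embeds the posemigroup $\algN$ into $\algN_{\sigma} \bowtie \algN_{\gamma}$. By (N3), it agrees with $\iS$ on open elements and with $\iM$ on closed elements. Hence it preserves $\sigma$, $\gamma$, $0$, and $\sqcup$, and its image contains all open pairs. By (N4) and Fact~\ref{fact: res}(ii), it preserves $m \bs z$. If $\algN$ is restricted, then $\sigma \eta(m) = \eta(\sigma m) \leq \eta(m)$, so $\eta(m)$ is restricted. Thus $\eta$ is an embedding of $\algN$ into $GF\algN$. It is natural because homomorphisms commute with $\sigma$ and $\gamma$.

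Now let $h \colon \algN \to G\algB$ be a homomorphism, and let $\pair{f}{g} := Fh \colon F\algN \to \algB$. Since $\sigma$ and $\gamma$ are the projections of $G\algB$,
\begin{align*}
  h(m) = \pair{\sigma h(m)}{\gamma h(m)} = \pair{f(\sigma m)}{g(\gamma m)}.
\end{align*}
That is, $h = G\pair{f}{g} \circ \eta$. This equation determines $f$ and $g$, because $\sigma$ and $\gamma$ map onto $\algN_{\sigma}$ and $\algN_{\gamma}$. So $\eta$ is a universal arrow. The counit corresponds to $h = \mathrm{id}_{G\algB}$, hence it is the map $\pair{\iS}{\iM}^{-1}$ by which we identified $FG\algB$ with $\algB$.
\end{proof}

For a restricted pair $\pair{a}{x}$, the first component in~\eqref{eq: res} is $x \rs z$. So (N6) holds in restricted products, and via $\eta$ in all restricted Nagata posemigroups. These are therefore exactly the restricted Nagata posemigroups of~\cite{pt}, and the proof of Theorem~A is complete.

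\section{The adjunction for Nagata lattices}

By an \emph{$\ell$-bimodule} we mean a bimodule where $\algS$ is a residuated lattice, $\algM$ is a lattice, and $1 \ast x = x$. Homomorphisms now also preserve the additional operations.

\begin{definition}[Nagata lattices] \label{def: lattices}
Consider a residuated $\ell$-semigroup with idempotent isotone maps $\sigma, \gamma$, an open constant $1$, and a closed constant $0$, which satisfies \textup{(N1)}, \textup{(N3)}, and
\begin{gather}
  \sigma(mn) = \sigma m \cdot \sigma n, \qquad \gamma(m \bs n) = \sigma m \bs \gamma n, \tag{L1} \\
  \sigma(m \vee n) = \sigma m \vee \sigma n, \qquad \gamma(m \wedge n) = \gamma m \wedge \gamma n. \tag{L2}
\end{gather}
It is a \emph{restricted Nagata lattice} if $1$ is a multiplicative unit, $\sigma m \leq m \leq \gamma m$, and
\begin{equation}
  mn = \sigma m \cdot n \vee m \cdot \sigma n, \qquad m \bs n = \sigma m \bs n \wedge m \bs \gamma n. \tag{R}
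\end{equation}
It is a \emph{Nagata lattice} if it instead satisfies
\begin{gather}
  \sigma(m \wedge n) = \sigma(\sigma m \wedge \sigma n), \qquad \gamma(m \vee n) = \gamma(\gamma m \vee \gamma n), \tag{U1} \\
  \gamma(mn) = \gamma(\gamma m \cdot \sigma n \vee \sigma m \cdot \gamma n), \qquad \sigma(m \bs n) = \sigma(\sigma m \bs \sigma n \wedge \gamma m \bs \gamma n), \tag{U2} \\
  1 \leq \sigma(m \bs m), \qquad 1 \leq \sigma(m \bs n) \implies m \leq n. \tag{U3}
\end{gather}
\end{definition}

This is~\cite[Definition~6.10]{pt} with two changes: (L2) is also required in the restricted case, and $\gamma$ is applied to the right-hand side of the first equation in (U2).

The image of a lattice under an idempotent isotone map is a lattice, whose meets and joins are obtained by applying the map to the old ones. This applies to $\algN_{\sigma}$ and $\algN_{\gamma}$. As $\sigma$ preserves products, we have $a \cdot \sigma(a \bs c) = \sigma(a \cdot (a \bs c)) \leq c$, so $\sigma(a \bs c)$ is a residual in $\algN_{\sigma}$. We add these operations and $1$ to $F\algN$. The isomorphism $\pair{\iS}{\iM}$ preserves them, since order and multiplication determine them.

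The Nagata product of an $\ell$-bimodule has componentwise meets and joins, the constant $1 := \iS(1)$, and, by~\eqref{eq: split}, the residuals
\begin{equation} \label{eq: fullres}
  \pair{a}{x} \bs \pair{c}{z} = \pair{a \bs c \wedge x \rs z}{a \ls z}.
\end{equation}
Given (U1), the right-hand side of the second equation in (U2) is the meet in $\algN_{\sigma}$ of $\sigma(\sigma m \bs \sigma n)$ and $\gamma m \rs \gamma n$. That equation thus expresses the first component of~\eqref{eq: fullres}.

\begin{fact}
The (restricted) Nagata product of an $\ell$-bimodule is a (restricted) Nagata lattice.
\end{fact}

\begin{proof}
By~\eqref{eq: flat}, $\flat$ preserves joins and $\sharp$ preserves meets. This gives (L2) and shows that the restricted pairs form a sublattice. They are closed under residuals by Fact~\ref{fact: res}(i). Fact~\ref{fact: sound} gives (N1), (N3), and (L1), as $\gamma(m \bs n) = \gamma(m \bs \gamma n)$ by~\eqref{eq: fullres}. With $\sigma$ and $\gamma$ read as projections, (U1) and (U2) restate the formulas for the operations, and (U3) is immediate from~\eqref{eq: fullres}.

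In the restricted product, Lemma~\ref{lem: open}(i) shows that $1$ is a unit and gives the first equation in (R). For the second, the pairs $\sigma m \cdot k \leq mk$ have the same first component, so $mk \leq n$ if and only if $\sigma m \cdot k \leq n$ and $mk \leq \gamma n$.
\end{proof}

\begin{theorem}[The Nagata adjunction for lattices] \label{thm: lattices}
The functor $G$ from $\ell$-bimodules to (restricted) Nagata lattices has $F$ as a left adjoint. The unit is the embedding $\eta$ and the counit is $\pair{\iS}{\iM}^{-1}$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm: main} applies once we know that $\algN$ satisfies (N2), (N4), and (N5), that $1$ is a unit of $F\algN$, and that $\eta$ preserves the new operations. In both cases (N4) is an instance of (L1), and $\eta(1) = \iS(1)$. Also, (U1) holds whenever $\sigma m \leq m \leq \gamma m$ for all $m$, so in both cases $\eta$ preserves meets and joins by (L2) and (U1).

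Let $\algN$ be restricted. By (N1), $\gamma(\sigma m \cdot n) = \sigma m \ast \gamma n$, so applying $\gamma$ to the first equation in (R) gives (N2). If $\sigma m \leq \sigma n$ and $\gamma m \leq \gamma n$, then $1 \leq \sigma m \bs n \wedge m \bs \gamma n = m \bs n$, which gives (N5). Clearly $1$ is a unit of $F\algN$. Residuals are preserved by (L1) and Fact~\ref{fact: res}(ii).

In the unrestricted case, (N2) follows from (L1), (U1), and (U2). If $\sigma m \leq \sigma n$ and $\gamma m \leq \gamma n$, then $1 \leq \sigma(m \bs m) \leq \sigma(m \bs n)$ by (U2) and (U3). This gives (N5), and it shows that $m \leq n$ is equivalent to $1 \leq \sigma(m \bs n)$. For open and for closed elements, the equivalence reads $a \leq c \iff a \cdot 1 \leq c$ and $x \leq z \iff x \ast 1 \leq z$, so $1$ is a unit of $F\algN$. Residuals are preserved because (U2) and (L1) are the two components of~\eqref{eq: fullres}.
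\end{proof}

\section{The three adjustments to the axioms} \label{sec: examples}

We now show that our departures from~\cite{pt} are forced. In the first two examples, the chain $\bot < \top$, with meet as multiplication, acts on itself by meet.

\begin{fact}
An unrestricted Nagata product need not satisfy \textup{(N6)}, nor the equation $\gamma(mn) = \sigma m \cdot \gamma n \vee \gamma m \cdot \sigma n$ of~\cite[Definition~6.10]{pt}.
\end{fact}

\begin{proof}
Take $0 := \top$, $m := \pair{\top}{\bot}$, and $z := \gamma m = \pair{\bot}{\bot}$. Then $\sigma(m \bs z) = \pair{\bot}{\bot}$, but $\sigma(\gamma m \bs z) = \pair{\top}{\top}$. Next take $0 := \bot$ and $m := n := \pair{\bot}{\bot}$. Then $\gamma(mn) = \pair{\top}{\bot}$, but $\sigma m \cdot \gamma n = \gamma m \cdot \sigma n = \pair{\bot}{\bot}$.
\end{proof}

The unrestricted algebras of~\cite{pt} all satisfy our weaker axioms, so the embedding and its universal property hold for them as well. As for (L2), it holds in products and hence in every algebra for which $\eta$ is a lattice embedding. It does not follow from the other axioms.

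\begin{fact}
There is a six-element restricted Nagata lattice in the sense of~\cite{pt} for which $\eta$ does not preserve joins.
\end{fact}

\begin{proof}
Let $\algS$ be the commutative residuated chain $\bot < 1 < \top$ where $\bot$ is absorbing and $\top \cdot \top = \top$. Let it act on itself by multiplication, with $0 := \bot$, so that all pairs are restricted. Put $E := \{ \bot, \top \}$ and
\begin{align*}
  N := (E \times E) \cup \{ \pair{1}{\bot}, \pair{\top}{1} \}.
\end{align*}
This set contains the open pairs $\pair{a}{\bot}$ and the closed pairs $\pair{\top}{x}$. In $\algS$, a product lies in $E$ if some factor does, and $a \bs b \in E$ unless $a = b = 1$. Every element of $N$ except the unit $\pair{1}{\bot}$ has its first component in $E$. So a product of two non-unit elements of $N$ lies in $E \times E$. So does $m \bs n$ for $m, n \in N$ with $m$ not the unit, except for $\pair{\top}{1} \bs \pair{\top}{1} = \pair{1}{\bot}$. Hence $N$ is closed under multiplication and residuals.

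As a poset, $N$ is a five-element chain with one more element $\pair{\bot}{\top}$, comparable only to the two ends, so it is a lattice. The axioms without lattice operations are inherited from the product. So is (R), because the joins and meets it mentions, computed in the product, belong to $N$. Up to isomorphism, $\eta$ is the inclusion of $N$ in the product. But the join of $\pair{1}{\bot}$ and $\pair{\bot}{\top}$ is $\pair{\top}{\top}$ in $N$ and $\pair{1}{\top}$ in the product.
\end{proof}

\end{document}
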